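\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\allowdisplaybreaks

\title{Precision Limits on Leptonic Scalars beyond the Reach of the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Neutrino Self-interactions, Leptonic Scalars, Electroweak Precision Tests}

\abstract{A gauge-singlet scalar $\phi$ with two units of lepton number couples to neutrinos through the operator $(LH)(LH)\phi$. The high-luminosity LHC (HL-LHC) is projected to reach couplings $\lambda_{\alpha\beta}$ of $0.5$--$0.7$. Among the three seesaw-like completions of the operator, only a scalar triplet can give values this large. We show that the triplet ties $|\lambda_{\alpha\beta}|^2$ to the product of a four-lepton contact interaction and a negative shift of the $\rho$ parameter. We also prove a one-loop inequality that limits how much of this shift a triplet mass splitting can cancel. For $10~{\rm GeV}\le m_\phi\le 246$~GeV, triplet masses above 1~TeV and a mass-splitting quartic $|\lambda_4|\le1$, existing data give $|\lambda_{ee}|<0.063$, $|\lambda_{e\mu}|<0.016$ and $|\lambda_{\mu\mu}|<0.29$, one coupling at a time. These improve on the best previous limits by factors of about 6--13, 4--12 and 2--3. Even for $|\lambda_4|=4\pi$ and a maximal cancellation, the whole region accessible to the proposed same-sign dilepton search at the HL-LHC is excluded in these completions.}

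\begin{document}
\maketitle

\section{Introduction}

The interactions of neutrinos with one another are among the least tested predictions of the Standard Model (SM). A simple way to enhance them is to add a gauge-singlet scalar $\phi$ that carries two units of lepton number~\cite{Berryman}. If $B-L$ is conserved, the leading coupling of this leptonic scalar to the lepton doublets $L_\alpha$ involves the Higgs doublet $H$:
\begin{equation}
\label{eq:eft}
{\cal L}\ \supset\ \frac{\lambda_{\alpha\beta}}{v^2}\,\phi\,(L_\alpha H)(L_\beta H)+{\rm H.c.}
\ \supset\ \frac12\lambda_{\alpha\beta}\,\phi\,\nu_\alpha\nu_\beta+{\rm H.c.}\,,
\end{equation}
where $v\simeq246$~GeV and $\alpha,\beta=e,\mu,\tau$.

De Gouv\^ea, Dev, Dutta, Ghosh, Han and Zhang~\cite{source} proposed to look for $\phi$ in the vector-boson fusion (VBF) process $pp\to\ell^\pm_\alpha\ell^\pm_\beta jj\phi$. For $m_\phi\lesssim50$~GeV and no systematic errors, they found that the HL-LHC would reach $|\lambda_{ee}|=0.68$, $|\lambda_{e\mu}|=0.51$ and $|\lambda_{\mu\mu}|=0.57$. They also gave three seesaw-like ultraviolet (UV) completions of Eq.~\eqref{eq:eft}, with singlet fermions, triplet fermions or a triplet scalar. Couplings of order one were found to be possible only with the triplet scalar, a model studied further in Ref.~\cite{DevUV}.

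The constraints have improved since then. Decays of the $Z$ boson and the tau lepton were revisited in Ref.~\cite{Brdar}, and $W$ decay spectra were proposed as a probe in Ref.~\cite{Agashe}. Invisible Higgs decays give $|\lambda_{\alpha\beta}|\lesssim0.3$ for $m_\phi\ll m_h$~\cite{deLima}. The $\phi$-loop corrections to the neutrino gauge couplings were obtained in Refs.~\cite{YZhang,FKZ}. Foroughi-Abari, Mupo, Vatsyayan and Zhang~\cite{FMVZ} included them in a global electroweak fit, with a heavy scale of 1~TeV and the matching constants of the triplet model. Their limits, driven by the Fermi constant, are the best available for diagonal couplings. For $\lambda_{e\mu}$ the best limit comes from a box correction to muon decay~\cite{ZZ}.

These loop effects are of order $\lambda^2/16\pi^2$, and so fall as the fourth power of the heavy mass. In this paper we use two effects that fall only as its square. One is a four-lepton interaction, of dimensionless strength $C_{\alpha\beta}$. The other is a shift $\Delta\rho$ of the $\rho$ parameter. Either can be made small at fixed $\lambda_{\alpha\beta}$, but not both. For a light $\phi$ and a triplet without mass splitting,
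\begin{equation}
\label{eq:simple}
|\lambda_{\alpha\beta}|^2\ \simeq\ -8\pi^2\,C_{\alpha\beta}\,\Delta\rho\,,
\end{equation}
and the triplet mass has dropped out. A splitting adds a positive term to $\Delta\rho$, and the main task is to control the resulting cancellation.

The separate ingredients have precedents. The four-lepton effects of a triplet are well known~\cite{Abada} and were applied to this model in Ref.~\cite{DevUV}. Ref.~\cite{FMVZ} also computed heavy-particle loops and oblique parameters in the triplet model, and used the latter to restrict the mass splitting. What is new here, to our knowledge, is the inequality~\eqref{eq:main} and the limits on $\lambda_{\alpha\beta}$ that follow once the mixing angle and the heavy masses are eliminated. They are collected in Table~\ref{tab:results}. They apply to the three completions named above, and we do not claim them for an arbitrary one.

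Section~\ref{sec:data} defines the triplet model and derives the constraint from each observable. Section~\ref{sec:limits} combines these constraints and compares the outcome with the LHC reach. We conclude in section~\ref{sec:concl}. Appendix~\ref{app:UV} treats the fermionic completions and models with several triplets. Appendix~\ref{app:loops} contains the loop calculations and the proof of the inequality.

\section{Precision Constraints}
\label{sec:data}

The data we use are listed in Table~\ref{tab:data}. Published limits are at 95\% confidence level (C.L.). Measurements are turned into limits at $1.96\sigma$, except in section~\ref{sec:ckm}. All numbers below follow from closed formulas, with no simulation or global fit.

\begin{table}[t]
\centering
\caption{\label{tab:data}Experimental inputs and the quantities they constrain. For the left-handed contact interactions we take the weaker of the limits for the two signs.}
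\vspace{0.2cm}
\small
\begin{tabular}{rlll}
\hline\hline
{\bf Ref.} & {\bf Observable} & {\bf Data} & {\bf Constrains}\\ \hline
\cite{CMS} & $m_W$ & $80.3602\pm0.0099$ GeV & $\Delta\rho$\\
\cite{LEP1} & $\sin^2\theta^\ell_{\rm eff}$ & $0.23153\pm0.00016$ & $\Delta\rho$\\
\cite{LEP2} & $e^+e^-\to e^+e^-,\ \mu^+\mu^-,\ \tau^+\tau^-$ & $\Lambda>8.0,\ 9.8,\ 9.1$ TeV & $C_{ee},\ C_{e\mu},\ C_{e\tau}$\\
\cite{PDG} & $|V_{ud}|^2+|V_{us}|^2+|V_{ub}|^2$ & $0.9984\pm0.0007$ & $C_{e\mu},\ \lambda_{\mu\mu}$\\
\cite{WP} & $a_\mu^{\rm exp}-a_\mu^{\rm SM}$ & $(38\pm63)\times10^{-11}$ & $C_{\mu\mu}$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{The triplet model}

The model contains a singlet $\Phi$ and a hypercharge-one triplet $\Delta$, both with $B-L=2$ and neither with a vacuum expectation value~\cite{source,DevUV}. In two-component notation,
\begin{align}
{\cal L}\ \supset\ &\tfrac12\,y_{\alpha\beta}\big(\nu_\alpha\nu_\beta\Delta^0-\sqrt2\,\nu_\alpha\ell_\beta\Delta^++\ell_\alpha\ell_\beta\Delta^{++}\big)\nonumber\\
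&+\kappa\,\Phi\big(H^0H^0\Delta^{0*}+\sqrt2\,H^0H^+\Delta^-+H^+H^+\Delta^{--}\big)+{\rm H.c.}
\label{eq:model}
\end{align}
The rest of the scalar potential is the most general one allowed by the symmetries. Apart from $\kappa$, only the quartic $\lambda_4H^\dagger\Delta\Delta^\dagger H$ splits the triplet.

The coupling $\kappa$, which we take real and positive, mixes $\Phi$ with $\Delta^0$ by an angle $\theta$. The eigenstates are the light scalar $\phi$ and a heavy scalar of mass $M_0$. Let $M_+$ and $M_{++}$ be the charged masses, and write $s_\theta=\sin\theta$, $c_\theta=\cos\theta$ and $\delta=\lambda_4v^2/4$. The mass matrices~\cite{DevUV} give
\begin{equation}
\label{eq:masses}
M_{++}^2=M_+^2-\delta\,,\qquad
c_\theta^2M_0^2+s_\theta^2m_\phi^2=M_+^2+\delta\,,\qquad
\sin2\theta=\frac{\kappa v^2}{M_0^2-m_\phi^2}\,.
\end{equation}
The neutrino coupling of $\phi$ is $\lambda_{\alpha\beta}=y_{\alpha\beta}s_\theta$, which we factorize as
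\begin{equation}
\label{eq:factor}
|\lambda_{\alpha\beta}|^2=C_{\alpha\beta}\,K\,,\qquad
C_{\alpha\beta}\equiv\frac{|y_{\alpha\beta}|^2v^2}{M_+^2}\,,\qquad
K\equiv\frac{s_\theta^2M_+^2}{v^2}\,.
\end{equation}

Our assumptions are
\begin{equation}
\label{eq:hyp}
M_0,\ M_+,\ M_{++}\ \ge\ M\ >\ m_\phi\,,\qquad s_\theta^2\le\tfrac14\,.
\end{equation}
For numerical results we take $m_\phi\le v$, as in Ref.~\cite{source}, and $M=1$~TeV, as in Ref.~\cite{FMVZ}. Here $M$ is only a lower bound on the heavy masses. The condition on $s_\theta$ is mild: if $\phi$ is mostly singlet and $\kappa\le4\pi$, Eq.~\eqref{eq:masses} already gives $s_\theta^2<0.21$. We measure the splitting by
\begin{equation}
\epsilon\ \equiv\ \frac{|\delta|}{M^2}\ =\ 0.01516\,|\lambda_4|\left(\frac{1~{\rm TeV}}{M}\right)^2 ,
\end{equation}
so that $M_{++}^2\le(1+\epsilon)M_+^2$.

\subsection{$W$ mass and weak mixing angle}
\label{sec:rho}

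The new scalars shift the $\rho$ parameter and the oblique parameter $S$. They also rescale the muon decay amplitude by a factor $1+\delta_G$. With $\alpha$, $m_Z$ and the muon lifetime as inputs~\cite{PT,Burgess},
\begin{align}
\frac{2\,\delta m_W}{m_W}&=\frac{c_W^2\Delta\rho-s_W^2\delta_G-\alpha S/2}{c_W^2-s_W^2}\,,&
\delta\sin^2\theta^\ell_{\rm eff}&=\frac{\alpha S/4-s_W^2c_W^2(\Delta\rho-\delta_G)}{c_W^2-s_W^2}\,.
\end{align}
Eliminating $\delta_G$ leaves
\begin{equation}
\label{eq:extract}
\Delta\rho\ =\ \frac{2\,\delta m_W}{m_W}+\frac{\delta\sin^2\theta^\ell_{\rm eff}}{c_W^2}+\frac{\alpha S}{4c_W^2}\,.
\end{equation}
No correction to muon decay, including those of Refs.~\cite{FMVZ,ZZ}, can therefore mask $\Delta\rho$.

For the SM predictions we adopt $m_W=80.355\pm0.007$~GeV and $\sin^2\theta^\ell_{\rm eff}=0.23155\pm0.00007$. These ranges cover the central values in Refs.~\cite{PDG,FMVZ}. With $c_W^2=0.769$, the first two terms of Eq.~\eqref{eq:extract} are $(1.3\pm3.0)\times10^{-4}$ and $(-0.3\pm2.3)\times10^{-4}$. Their sum is $(1.0\pm3.8)\times10^{-4}$, and so exceeds $-6.4\times10^{-4}$.

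The triplet gives $|S|\simeq2|\delta|/(3\pi M_+^2)\le2\epsilon/(3\pi)$~\cite{LavouraLi}. With $\alpha=1/128$ we obtain
\begin{equation}
\label{eq:rholimit}
-8\pi^2\Delta\rho\ <\ 0.051+0.043\,\epsilon\,.
\end{equation}

Two small effects have been dropped. The remaining momentum dependence of the self-energies is suppressed by $m_Z^2/M^2$. Triplet loops at the $Z\ell\ell$ vertex vanish at zero momentum (Appendix~\ref{app:vertex}), and at the $Z$ pole they are of order $|y|^2m_Z^2/(48\pi^2M_+^2)$. For electrons, whose coupling dominates the quoted $\sin^2\theta^\ell_{\rm eff}$, the limits in the next subsection put this at about $2\times10^{-5}$, well below the experimental error.

\subsection{Contact interactions at LEP}

Exchange of $\Delta^{++}$ gives the interaction $|y_{\alpha\beta}\ell_\alpha\ell_\beta|^2/(4M_{++}^2)$. After a Fierz transformation, with $J^\mu_\alpha=\ell^\dagger_\alpha\bar\sigma^\mu\ell_\alpha$, it contains
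\begin{equation}
{\cal L}\ \supset\ \frac{|y_{ee}|^2}{8M_{++}^2}\,J_e\cdot J_e+\sum_{\beta\ne e}\frac{|y_{e\beta}|^2}{2M_{++}^2}\,J_e\cdot J_\beta\,.
\end{equation}
In the LEP convention these coefficients are $2\pi/\Lambda^2$ and $4\pi/\Lambda^2$. Hence $C_{ee}\le16\pi(1+\epsilon)v^2/\Lambda^2$ and $C_{e\beta}\le8\pi(1+\epsilon)v^2/\Lambda^2$, and Table~\ref{tab:data} gives
\begin{equation}
\label{eq:lep}
C_{ee}<0.048\,(1+\epsilon)\,,\qquad C_{e\mu}<0.016\,(1+\epsilon)\,,\qquad C_{e\tau}<0.019\,(1+\epsilon)\,.
\end{equation}

\subsection{CKM unitarity}
\label{sec:ckm}

The relevance of CKM unitarity to leptonic scalars was noted in Refs.~\cite{deLima,ZZ}. In this subsection we switch on one coupling $y_{\alpha\beta}$ at a time.

Exchange of $\Delta^+$ gives $|y_{\alpha\beta}\nu_\alpha\ell_\beta|^2/(2M_+^2)$. This contains the muon decay operator $(\nu_\mu^\dagger\bar\sigma^\rho\mu)(e^\dagger\bar\sigma_\rho\nu_e)$ with coefficient $|y_{e\mu}|^2/(4M_+^2)$, whereas the SM coefficient is $-2/v^2$. In addition, scalar loops multiply the $W\ell_\alpha\nu_\alpha$ vertex by $1-\eta_\alpha$. Thus
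\begin{equation}
\delta_G=-\tfrac18C_{e\mu}-\eta_e-\eta_\mu\,.
\end{equation}
Box diagrams contribute only if $y_{e\mu}\ne0$, in which case they are loop corrections to the tree-level term.

In Appendix~\ref{app:vertex} we find, exactly in $\theta$ and $\delta$,
\begin{align}
\eta_\alpha&=\frac{(y^\dagger y)_{\alpha\alpha}}{64\pi^2}\Big[G(M_{++}^2,M_+^2)+c_\theta^2\,G(M_+^2,M_0^2)+s_\theta^2\,G(M_+^2,m_\phi^2)\Big]\,,\label{eq:eta}\\
G(a,b)&=\frac{a+b}{a-b}\ln\frac ab-2\,.
\end{align}
For $m_\phi\ll M_+$ the last term reproduces the result of Ref.~\cite{FKZ}. Setting $a/b=e^{2t}$ gives $G=2(t\coth t-1)$, which is non-negative and grows with $|t|$. The heavy loops can therefore only add to the $\phi$ loop:
\begin{equation}
\label{eq:etabound}
\eta_\alpha\ \ge\ \frac{(\lambda^\dagger\lambda)_{\alpha\alpha}}{64\pi^2}\,G(M^2,m_\phi^2)\ \ge\ 0\,.
\end{equation}

The beta decay amplitude is proportional to $V_{ud}(1-\eta_e)$, and it is normalized to muon decay. The apparent violation of first-row unitarity is then
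\begin{equation}
\Delta_{\rm CKM}\equiv|V_{ud}|^2+|V_{us}|^2+|V_{ub}|^2-1\ =\ \tfrac14C_{e\mu}+2\eta_\mu\ \ge\ 0\,,
\end{equation}
up to a relative correction of at most $|V_{us}|^2\simeq5\%$ from $K_{\mu3}$ data.

The measured value, $(-16\pm7)\times10^{-4}$, is negative by $2.3\sigma$. We therefore renormalize the Gaussian likelihood to the physical region $\Delta_{\rm CKM}\ge0$. That region has weight $0.011$, of which 5\% lies beyond $3.26\sigma$. This gives $\Delta_{\rm CKM}<7\times10^{-4}$ at 95\% C.L., and so
\begin{equation}
\label{eq:ckm}
C_{e\mu}<2.8\times10^{-3}\,,\qquad |\lambda_{\mu\mu}|^2<\frac{0.222}{G(M^2,m_\phi^2)}\,.
\end{equation}
If the deficit is disregarded and the measurement is centered at zero, both right-hand sides double.

\subsection{Muon magnetic moment}

A light fermion of charge $Q_F$ and a scalar of charge $Q_S$ and mass $M_S$, with chiral coupling $y$, contribute $|y|^2m_\mu^2(Q_S-2Q_F)/(96\pi^2M_S^2)$ to $a_\mu$~\cite{Leveille}. The doubly-charged scalar has $(Q_F,Q_S)=(1,-2)$ and coupling $y_{\mu\beta}$. The singly-charged one has $(0,-1)$ and coupling $y_{\mu\beta}/\sqrt2$. Together they give
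\begin{equation}
-\Delta a_\mu=\frac{m_\mu^2\,(y^\dagger y)_{\mu\mu}}{192\pi^2}\left(\frac{8}{M_{++}^2}+\frac1{M_+^2}\right)
\ \ge\ \frac{3m_\mu^2}{64\pi^2v^2}\,\frac{C_{\mu\mu}}{1+\epsilon}\,.
\end{equation}
The last prefactor is $8.75\times10^{-10}$, and the data require $-\Delta a_\mu<8.55\times10^{-10}$. Hence
\begin{equation}
\label{eq:amu}
C_{\mu\mu}<0.98\,(1+\epsilon)\,.
\end{equation}

\section{Limits and Prospects at the LHC and HL-LHC}
\label{sec:limits}

\subsection{Bound on the singlet--triplet mixing}

It remains to bound the factor $K$ in Eq.~\eqref{eq:factor}. At one loop (Appendix~\ref{app:rho}),
\begin{equation}
\label{eq:rho}
4\pi^2v^2\Delta\rho=F(M_{++}^2,M_+^2)+c_\theta^2F(M_+^2,M_0^2)-s_\theta^2\Big[2c_\theta^2F(M_0^2,m_\phi^2)-F(M_+^2,m_\phi^2)\Big],
\end{equation}
where
\begin{equation}
F(a,b)=\frac{a+b}2-\frac{ab}{a-b}\ln\frac ab\,,\qquad
f(x)\equiv2F(1,x)=1+x+\frac{2x\ln x}{1-x}\,.
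\end{equation}
For $\delta=0$, small $\theta$ and light $\phi$, this reduces to $\Delta\rho=-K/(8\pi^2)$, which is Eq.~\eqref{eq:simple}. The sign has a simple origin. The $\Phi\Delta$ loop gives a positive kinetic term to the composite field $HH$. This field is a hypercharge-one triplet with a vacuum expectation value, and such a triplet lowers $\rho$.

The first two terms of Eq.~\eqref{eq:rho} are positive, but they can hide only a limited amount of mixing. In Appendix~\ref{app:proof} we prove that every spectrum obeying Eqs.~\eqref{eq:masses} and \eqref{eq:hyp} satisfies
\begin{equation}
\label{eq:main}
\boxed{\ K\left[f\!\left(\frac{m_\phi^2}{M^2}\right)-2\epsilon-\frac{s_\theta^2}{2}\right]\ \le\ \frac{\lambda_4^2\,v^2}{24M^2}-8\pi^2\Delta\rho\ }
\end{equation}
The proof makes no expansion in $\theta$, $\delta$ or $m_\phi$.

By Eq.~\eqref{eq:rholimit}, the right-hand side is less than
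\begin{equation}
K_0\ \equiv\ 0.051+0.043\,\epsilon+\frac{2M^2}{3v^2}\,\epsilon^2\,.
\end{equation}
For $M=1$~TeV, $K_0=0.0542$ at $|\lambda_4|=1$ and $K_0=0.458$ at $|\lambda_4|=4\pi$.

To remove $s_\theta$ from the bracket, define $b=f(m_\phi^2/M^2)-2\epsilon$ and $k=K_0v^2/M^2$. For $m_\phi\le v$ and $|\lambda_4|\le4\pi$ we have $b>0.31$ and $b^2>2k$. Since $M_+\ge M$, Eq.~\eqref{eq:main} implies $s_\theta^2(b-s_\theta^2/2)<k$. The left side increases throughout $0\le s_\theta^2\le1/4$, so $s_\theta^2<b-\sqrt{b^2-2k}$. Substituting this back into Eq.~\eqref{eq:main} gives
\begin{equation}
\label{eq:K}
K\ <\ K_{\max}\ \equiv\ \frac{2K_0}{b+\sqrt{b^2-2k}}\,.
\end{equation}
This bound grows with $m_\phi$ and with $|\lambda_4|$, so each value also covers all smaller ones.

\subsection{Limits on the couplings}

\begin{table}[t]
\centering
\caption{\label{tab:results}Upper limits on $|\lambda_{\alpha\beta}|$, one coupling at a time, for heavy masses of at least 1~TeV. Our limits are rounded up. The previous limits are evaluated as described in the text.}
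\vspace{0.2cm}
\begin{tabular}{|c|l|ccc|}
\hline\hline
\multicolumn{2}{|c|}{$m_\phi$} & 10 GeV & 100 GeV & 246 GeV\\ \hline\hline
\multicolumn{2}{|c|}{$f(m_\phi^2/M^2)$} & 0.998 & 0.917 & 0.699\\
\multicolumn{2}{|c|}{$G(M^2,m_\phi^2)$} & 7.21 & 2.70 & 1.17\\ \hline
$K_{\max}$ & $|\lambda_4|\le1$ & 0.0561 & 0.0613 & 0.0813\\
 & $|\lambda_4|\le4\pi$ & 0.77 & 0.90 & 1.72\\ \hline\hline
 & previous~\cite{FMVZ} & 0.32 & 0.53 & 0.81\\
$|\lambda_{ee}|$ & this work, $|\lambda_4|\le1$ & {\bf 0.053} & {\bf 0.055} & {\bf 0.063}\\
 & this work, $|\lambda_4|\le4\pi$ & 0.21 & 0.23 & 0.32\\ \hline
 & previous~\cite{ZZ} & 0.047 & 0.11 & 0.19\\
$|\lambda_{e\mu}|$ & this work, $|\lambda_4|\le1$ & {\bf 0.013} & {\bf 0.014} & {\bf 0.016}\\
 & this work, $|\lambda_4|\le4\pi$ & 0.047 & 0.051 & 0.070\\ \hline
 & previous~\cite{FMVZ} & 0.32 & 0.53 & 0.81\\
$|\lambda_{\mu\mu}|$ & this work, $|\lambda_4|\le1$ & {\bf 0.18} & {\bf 0.25} & {\bf 0.29}\\
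 & this work, $|\lambda_4|\le4\pi$ & 0.18 & 0.29 & 0.44\\
\hline\hline
\end{tabular}
\end{table}

We now insert Eqs.~\eqref{eq:lep}, \eqref{eq:ckm}, \eqref{eq:amu} and \eqref{eq:K} into $|\lambda_{\alpha\beta}|^2=C_{\alpha\beta}K$, with both factors at their individual limits. For $\lambda_{\mu\mu}$ we keep the smaller of this result and the direct bound in Eq.~\eqref{eq:ckm}. The limits are given in Table~\ref{tab:results}. They also hold in the two fermionic completions, where all three couplings are below $0.011$ (Appendix~\ref{app:UV}).

The previous limits on diagonal couplings are evaluated from $|\lambda_{\alpha\alpha}|^2G(M^2,m_\phi^2)/(64\pi^2)<0.0012$. This is the Fermi-constant criterion of Ref.~\cite{FMVZ} with the full mass dependence restored. The global fit of that paper is reported to be slightly stronger than the criterion. For $\lambda_{e\mu}$ we evaluate Eqs.~(8), (9) and (16) of Ref.~\cite{ZZ} as they stand.\footnote{Applying the first term of $V$ in Eq.~\eqref{eq:zV} to the neutrino current of the Fierz-transformed Fermi operator, we find $\delta\Gamma_\mu/\Gamma_\mu\simeq-|\lambda_{e\mu}|^2\ln(m_W^2/m_\phi^2)/(16\pi^2)$ for this box when $m_\mu\ll m_\phi\ll m_W$. This is smaller than the expression in Ref.~\cite{ZZ} by $16\sqrt2$. We use their expression, which makes the comparison less favorable to us.}

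For $|\lambda_4|\le1$, the limits improve by factors of about 6--13 for $\lambda_{ee}$, 4--12 for $\lambda_{e\mu}$ and 2--3 for $\lambda_{\mu\mu}$. The rows with $|\lambda_4|\le4\pi$ allow for any cancellation in $\Delta\rho$ up to the conventional edge of perturbativity. They still gain factors of 1.5--2.7, except for $\lambda_{e\mu}$ at 10~GeV, where the limit equals the previous one. At so large a quartic, two-loop terms of relative order $\lambda_4/16\pi^2$, which we omit, begin to matter.

The dependence on the other assumptions is as follows.
\begin{itemize}
\item {\it Flavor structure and CKM data.} Eqs.~\eqref{eq:lep} and \eqref{eq:amu} hold for any matrix $y_{\alpha\beta}$ and do not use CKM unitarity. For $|\lambda_4|\le1$ and all $m_\phi\le v$, they give $|\lambda_{ee}|<0.063$, $|\lambda_{e\mu}|<0.037$, $|\lambda_{e\tau}|<0.040$ and $|\lambda_{\mu\mu}|<0.29$. In particular, a flavor-universal coupling must be below $0.063$.
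\item {\it Triplet mass.} The bound depends weakly on $M$ when $\lambda_4$ is moderate and $\phi$ is light. For $M=500$~GeV, $m_\phi=10$~GeV and $|\lambda_4|\le1$, Eq.~\eqref{eq:K} gives $K<0.074$. The limits then loosen by less than 20\%.
\item {\it Sharpness.} Take $M_+=1$~TeV, $m_\phi=10$~GeV, $\lambda_4=0$ and $s_\theta=0.055$. Either $y_{ee}=0.88$ or $y_{e\mu}=0.21$ then satisfies all the constraints of section~\ref{sec:data}. These points have $\lambda_{ee}=0.048$ and $\lambda_{e\mu}=0.012$, within about 10\% of our limits.
\end{itemize}

\subsection{Prospects}

Each of our limits in Table~\ref{tab:results} lies below the most optimistic HL-LHC sensitivity of Ref.~\cite{source} for that coupling, namely $0.68$, $0.51$ and $0.57$. Those sensitivities only degrade as $m_\phi$ rises above 50~GeV. The entire region covered by the VBF search is thus excluded in the models considered here.

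For unit couplings, a light $\phi$ and 3~ab$^{-1}$, Ref.~\cite{source} found 40, 129 and 84 signal events in the $e^\pm e^\pm$, $e^\pm\mu^\pm$ and $\mu^\pm\mu^\pm$ channels. The backgrounds were 68, 240 and 145 events. The signal scales as $|\lambda_{\alpha\beta}|^2$. For $m_\phi\le100$~GeV and $|\lambda_4|\le4\pi$, our limits leave at most 2.2, 0.4 and 7.1 events, so that $S/\sqrt B<0.6$ in each channel. This refers to the signal of the operator~\eqref{eq:eft}. Direct production of the triplet~\cite{DevUV} is a separate signal and remains open.

\section{Conclusion}
\label{sec:concl}

In the triplet completion, the squared neutrino coupling of a leptonic scalar is the product of a four-lepton interaction strength and a mixing parameter that lowers $\rho$. We have bounded the first factor with LEP, CKM and muon $g-2$ data. We have bounded the second through Eq.~\eqref{eq:main}, which accounts for cancellations against the triplet mass splitting. For heavy masses above 1~TeV and $|\lambda_4|\le1$, this gives $|\lambda_{ee}|<0.063$, $|\lambda_{e\mu}|<0.016$ and $|\lambda_{\mu\mu}|<0.29$ from $m_\phi=10$~GeV up to the electroweak scale. The limits stay below the projected HL-LHC reach for $|\lambda_4|$ up to $4\pi$.

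Our analysis does not cover completions that combine different kinds of heavy multiplets, or other new physics that cancels in the observables of Table~\ref{tab:data}. It also leaves $\lambda_{\tau\tau}$ unconstrained. An excess in the VBF channel would point to a richer heavy sector, or to new electroweak states below a TeV.

\appendix

\section{Other UV-complete Models}
\label{app:UV}

\subsection{Singlet and triplet fermions}

Consider any number of vector-like singlets with
\begin{equation}
{\cal L}\ \supset\ y_{\alpha i}(L_\alpha H)N_i^c+M_iN_iN_i^c+\tfrac12\,g_{ij}\,\phi\,N_iN_j+{\rm H.c.}
\end{equation}
Integrating them out sets $N_i=-\Theta_{\alpha i}\nu_\alpha$, with $\Theta_{\alpha i}=y_{\alpha i}v/(\sqrt2M_i)$. Hence $\lambda=\Theta g\Theta^T$. The neutral components of hypercharge-zero fermion triplets give the same expression. If $\|g\|$ is the largest singular value of $g$, then
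\begin{equation}
|\lambda_{\alpha\beta}|\ \le\ \|g\|\sqrt{(\Theta\Theta^\dagger)_{\alpha\alpha}(\Theta\Theta^\dagger)_{\beta\beta}}\,.
\end{equation}
The global fits for singlets~\cite{Blennow} and for triplets~\cite{Biggio} both imply $(\Theta\Theta^\dagger)_{\alpha\alpha}<3\times10^{-3}$ for $\alpha=e,\mu$. With $\|g\|^2\le4\pi$, we get $|\lambda_{\alpha\beta}|<0.011$ for $\alpha,\beta=e,\mu$. This quantifies the observation of Ref.~\cite{source} that these models cannot give large couplings.

\subsection{Several scalar triplets}

Take triplets $\Delta_i$ with masses $M_i\ge M$, Yukawa matrices $y^i$ and mixing angles $\theta_i$, and work to leading order in $v^2/M^2$. Then
\begin{equation}
\lambda_{\alpha\beta}=\sum_iy^i_{\alpha\beta}\theta_i\,,\qquad
C_{\alpha\beta}=\sum_i\frac{|y^i_{\alpha\beta}|^2v^2}{M_i^2}\,,\qquad
K=\sum_i\frac{|\theta_i|^2M_i^2}{v^2}\,.
\end{equation}
The Cauchy--Schwarz inequality gives $|\lambda_{\alpha\beta}|^2\le C_{\alpha\beta}K$. The contributions to the LEP contact terms and to $a_\mu$ add with a common sign, so Eqs.~\eqref{eq:lep} and \eqref{eq:amu} apply to these sums.

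The quartic $\lambda_4$ and the splitting $\delta$ are now Hermitian matrices. In the general formula~\eqref{eq:rhogen} below, the pairs containing $\phi$ contribute $-2\sum_i|\theta_i|^2F(M_i^2,m_\phi^2)$ to the sum. For heavy pairs, $|T^+_{ab}(m_a^2-m_b^2)|=\sqrt2\,|\delta_{ab}|$. By property (i) of Appendix~\ref{app:proof}, each of the two charge transitions then contributes at most ${\rm Tr}\,\delta^2/(3M^2)$. Therefore
\begin{equation}
K\,f\!\left(\frac{m_\phi^2}{M^2}\right)\ \le\ \frac{v^2\,{\rm Tr}\,\lambda_4^2}{24M^2}-8\pi^2\Delta\rho\,.
\end{equation}
To this order, the limits that do not use CKM data hold for any number of triplets, with $|\lambda_4|$ read as the sum of the absolute eigenvalues.

\section{Calculations of One-loop Corrections}
\label{app:loops}

\subsection{The $\rho$ parameter}
\label{app:rho}

Let complex scalars with masses $m_a$ couple to a gauge boson through $g_VT_{ab}$, with $T$ Hermitian. At zero momentum, the bubble and seagull diagrams shift the squared gauge boson mass by
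\begin{equation}
\frac{g_V^2}{16\pi^2}\sum_{a,b}|T_{ab}|^2\big[4B_{00}(0;m_a^2,m_b^2)-A_0(m_a^2)-A_0(m_b^2)\big]
=\frac{g_V^2}{16\pi^2}\sum_{a,b}|T_{ab}|^2F(m_a^2,m_b^2)\,,
\end{equation}
where $A_0$ and $B_{00}$ are the Passarino--Veltman functions. Diagonal entries drop out because $F(a,a)=0$. In particular, the electric charge does not contribute for the $Z$ boson. Higgs tadpoles cancel in the ratio of the $W$ and $Z$ masses, leaving
\begin{equation}
\label{eq:rhogen}
\Delta\rho=\frac1{8\pi^2v^2}\sum_{a,b}\Big(|T^+_{ab}|^2-2|T^3_{ab}|^2\Big)F(m_a^2,m_b^2)\,.
\end{equation}
This is the standard result for scalar multiplets~\cite{LavouraLi}, written so as to allow for mixing.

Label the mass eigenstates by $++$, $+$, $0$ and $\phi$. The off-diagonal entries are
\begin{equation}
\label{eq:gens}
T^+_{++,+}=\sqrt2\,,\qquad T^+_{+,0}=\sqrt2\,c_\theta\,,\qquad T^+_{+,\phi}=\sqrt2\,s_\theta\,,\qquad T^3_{0,\phi}=T^3_{\phi,0}=-s_\theta c_\theta\,.
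\end{equation}
Inserting them gives Eq.~\eqref{eq:rho}.

\subsection{Proof of the inequality}
\label{app:proof}

We use the representation
\begin{equation}
F(p,q)=(p-q)^2\int_0^1\frac{u(1-u)\,{\rm d}u}{up+(1-u)q}\,,
\end{equation}
which has four consequences.
\begin{enumerate}
\item[(i)] $F(p,q)\le(p-q)^2/[6\min(p,q)]$.
\item[(ii)] $F$ is homogeneous of degree one, and it decreases when $p$ and $q$ are raised by the same amount.
\item[(iii)] For $p>q$, $0\le\partial_pF\le1/2$. Indeed, with $d=p-q$, the derivative of $d^2/(q+ud)$ with respect to $d$ lies between $0$ and $1/u$.
\item[(iv)] $f(x)$ decreases on $0\le x\le1$.
\end{enumerate}
Write $a=M_+^2$, $n=M_0^2$, $m=m_\phi$, $\sigma=s_\theta^2$ and $\delta_\pm=\max(\pm\delta,0)$. The second relation in Eq.~\eqref{eq:masses} has three equivalent forms:
\begin{equation}
\label{eq:forms}
c_\theta^2(n-m^2)=a+\delta-m^2\,,\qquad n-a=\delta+\sigma(n-m^2)\,,\qquad c_\theta^2(n-a)=\delta+\sigma(a-m^2)\,.
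\end{equation}
We bound the three terms of Eq.~\eqref{eq:rho} in turn.

{\it First term.} Property (i) gives
\begin{equation}
\label{eq:t1}
F(M_{++}^2,a)\le\frac{\delta^2}{6M^2}\,.
\end{equation}

{\it Second term.} If $n\le a$, the second form in Eq.~\eqref{eq:forms} shows that $|n-a|\le|\delta|$. Then $c_\theta^2F(a,n)\le\delta^2/(6M^2)$ by (i). If $n>a$, the third form shows that $0<c_\theta^2(n-a)\le\delta_++\sigma a$. Property (i) and $1/c_\theta^2=1+\sigma/c_\theta^2$ then give
\begin{equation}
c_\theta^2F(a,n)\le\frac{(\delta_++\sigma a)^2}{6c_\theta^2a}
=\frac{\delta_+^2}{6a}+\frac{\sigma}{6c_\theta^2}\left(\frac{\delta_+^2}a+2\delta_++\sigma a\right).
\end{equation}
Here $\delta_+<a$ because $M_{++}^2>0$, and $1/(6c_\theta^2)\le2/9$ because $\sigma\le1/4$. In both cases, therefore,
\begin{equation}
\label{eq:t2}
c_\theta^2F(a,n)\le\frac{\delta^2}{6M^2}+\sigma\left(\delta_++\frac{\sigma a}4\right).
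\end{equation}

{\it Third term.} Raising both entries of the pair $(c_\theta^2n,\,c_\theta^2m^2)$ by $\sigma m^2$ gives the pair $(a+\delta,\,m^2)$. By (ii), $c_\theta^2F(n,m^2)\ge F(a+\delta,m^2)$. The first form in Eq.~\eqref{eq:forms} shows that $a+\delta>m^2$, so (iii) gives $F(a+\delta,m^2)\ge F(a,m^2)-\delta_-/2$. Hence
\begin{equation}
\label{eq:t3}
2c_\theta^2F(n,m^2)-F(a,m^2)\ \ge\ F(a,m^2)-\delta_-\,.
\end{equation}

Combining Eqs.~\eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3},
\begin{equation}
4\pi^2v^2\Delta\rho\ \le\ \frac{\delta^2}{3M^2}-\sigma\left[F(a,m^2)-|\delta|-\frac{\sigma a}4\right].
\end{equation}
Since $a\ge M^2$, we have $|\delta|\le\epsilon a$. By (iv), we also have $F(a,m^2)=\frac a2f(m^2/a)\ge\frac a2f(m^2/M^2)$. Multiplying by $2/v^2$ and using $K=\sigma a/v^2$ and $\delta=\lambda_4v^2/4$ yields Eq.~\eqref{eq:main}.

\subsection{The charged-current vertex}
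\label{app:vertex}

Write the Yukawa interaction as $\frac12S_a\,\psi^TY_a\psi+{\rm H.c.}$, with massless leptons $\psi$ and scalar mass eigenstates $S_a$. Let a gauge generator act as $t$ on the leptons and as $T$ on the scalars. Gauge invariance requires
\begin{equation}
\label{eq:ward}
\sum_bY_bT_{ba}+t^TY_a+Y_at=0\,,\qquad \sum_aT_{ba}Y_a^\dagger+Y_b^\dagger t^T+t\,Y_b^\dagger=0\,.
\end{equation}

At zero momentum, the one-loop corrections to the lepton kinetic matrix and to the gauge vertex are
\begin{equation}
\label{eq:zV}
z=\frac1{32\pi^2}\sum_aY_a^\dagger Y_aI_{aa}\,,\qquad
V=-\frac1{32\pi^2}\Big[\sum_aY_a^\dagger t^TY_aI_{aa}+\sum_{a,b}Y_a^\dagger Y_bT_{ba}I_{ab}\Big].
\end{equation}
The two terms in $V$ have the gauge boson attached to the internal lepton and to the internal scalar. The loop integral, which agrees with Eqs.~(3.4) and (3.7) of Ref.~\cite{FKZ} at $q^2=0$, is
\begin{equation}
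I_{ab}=\Delta_{\rm UV}+\frac12-\int_0^1{\rm d}u\,\ln\frac{um_a^2+(1-u)m_b^2}{\mu^2}
=\frac12\Big[I_{aa}+I_{bb}-G(m_a^2,m_b^2)\Big],
\end{equation}
where $\Delta_{\rm UV}$ is the pole of dimensional regularization.

After the leptons are canonically normalized, the coupling changes by $\delta t=V-\frac12(zt+tz)$. Split the first term of $V$ into two equal halves. By the first identity in Eq.~\eqref{eq:ward}, one half combines with the $I_{aa}/2$ part of $I_{ab}$ to give $zt/2$. By the second identity, the other half combines with the $I_{bb}/2$ part to give $tz/2$. Only the term with $G$ survives:
\begin{equation}
\label{eq:dt}
\delta t=\frac1{64\pi^2}\sum_{a,b}Y_a^\dagger Y_b\,T_{ba}\,G(m_a^2,m_b^2)\,.
\end{equation}
This is finite. It is also of second order in the mass differences, as in the Ademollo--Gatto theorem~\cite{AG}.

For the $Z$ coupling of a charged lepton, only the charged scalars run in the loop. The generator is diagonal on them and $G(a,a)=0$, so the correction vanishes.

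For the $W$ coupling, $\psi^\dagger t\psi=\nu^\dagger\ell$. Eq.~\eqref{eq:model} gives $(Y_{++})_{\ell\ell}=y$, $(Y_+)_{\nu\ell}=(Y_+)_{\ell\nu}=-y/\sqrt2$, $(Y_0)_{\nu\nu}=c_\theta y$ and $(Y_\phi)_{\nu\nu}=s_\theta y$. With Eq.~\eqref{eq:gens}, the three non-zero products $Y_a^\dagger Y_bT^+_{ba}$ are $-y^\dagger y$, $-c_\theta^2\,y^\dagger y$ and $-s_\theta^2\,y^\dagger y$. Inserting them into Eq.~\eqref{eq:dt} gives Eq.~\eqref{eq:eta}.

\begin{thebibliography}{99}

\bibitem{Berryman} J.~M.~Berryman, A.~de Gouv\^ea, K.~J.~Kelly and Y.~Zhang, {\it Lepton-number-charged scalars and neutrino beamstrahlung}, arXiv:1802.00009.

\bibitem{source} A.~de Gouv\^ea, P.~S.~B.~Dev, B.~Dutta, T.~Ghosh, T.~Han and Y.~Zhang, {\it Leptonic scalars at the LHC}, arXiv:1910.01132.

\bibitem{DevUV} P.~S.~B.~Dev, B.~Dutta, T.~Ghosh, T.~Han, H.~Qin and Y.~Zhang, {\it Leptonic scalars and collider signatures in a UV-complete model}, arXiv:2109.04490.

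\bibitem{Brdar} V.~Brdar, M.~Lindner, S.~Vogl and X.-J.~Xu, {\it Revisiting neutrino self-interaction constraints from $Z$ and $\tau$ decays}, arXiv:2003.05339.

\bibitem{Agashe} K.~Agashe et al., {\it ``Unification'' of BSM searches and SM measurements}, arXiv:2404.17574.

\bibitem{deLima} C.~H.~de Lima, D.~McKeen, J.~Ng and D.~Tuckler, {\it Hadronic probes of non-standard neutrino interactions}, arXiv:2601.06248.

\bibitem{YZhang} Y.~Zhang, {\it Neutrino self-interaction and weak mixing angle measurements}, arXiv:2411.05070.

\bibitem{FKZ} S.~Foroughi-Abari, K.~J.~Kelly and Y.~Zhang, {\it Radiative correction from secret neutrino interactions and implications for neutrino-scattering experiments}, arXiv:2510.15023.

\bibitem{FMVZ} S.~Foroughi-Abari, C.~Mupo, D.~Vatsyayan and Y.~Zhang, {\it Precision electroweak constraints on neutrinophilic scalars}, arXiv:2606.02704.

\bibitem{ZZ} Y.~Zhang and Z.~Zhang, {\it Probing neutrinophilic scalars in muon decays}, arXiv:2609.13964.

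\bibitem{Abada} A.~Abada, C.~Biggio, F.~Bonnet, M.~B.~Gavela and T.~Hambye, {\it Low energy effects of neutrino masses}, arXiv:0707.4058.

\bibitem{CMS} CMS Collaboration, {\it High-precision measurement of the $W$ boson mass with the CMS experiment}, Nature {\bf 652} (2026) 321, arXiv:2412.13872.

\bibitem{LEP1} ALEPH, DELPHI, L3, OPAL and SLD Collaborations, {\it Precision electroweak measurements on the $Z$ resonance}, Phys.\ Rept.\ {\bf 427} (2006) 257.

\bibitem{LEP2} ALEPH, DELPHI, L3 and OPAL Collaborations, {\it Electroweak measurements in electron-positron collisions at $W$-boson-pair energies at LEP}, Phys.\ Rept.\ {\bf 532} (2013) 119.

\bibitem{PDG} Particle Data Group, {\it Review of particle physics}, Phys.\ Rev.\ D {\bf 110} (2024) 030001.

\bibitem{WP} R.~Aliberti et al., {\it The anomalous magnetic moment of the muon in the Standard Model: an update}, arXiv:2505.21476.

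\bibitem{PT} M.~E.~Peskin and T.~Takeuchi, {\it Estimation of oblique electroweak corrections}, Phys.\ Rev.\ D {\bf 46} (1992) 381.

\bibitem{Burgess} C.~P.~Burgess, S.~Godfrey, H.~K\"onig, D.~London and I.~Maksymyk, {\it Model-independent global constraints on new physics}, hep-ph/9312291.

\bibitem{LavouraLi} L.~Lavoura and L.-F.~Li, {\it Making the small oblique parameters large}, Phys.\ Rev.\ D {\bf 49} (1994) 1409.

\bibitem{Leveille} J.~P.~Leveille, {\it The second-order weak correction to $(g-2)$ of the muon in arbitrary gauge models}, Nucl.\ Phys.\ B {\bf 137} (1978) 63.

\bibitem{Blennow} M.~Blennow et al., {\it Bounds on lepton non-unitarity and heavy neutrino mixing}, arXiv:2306.01040.

\bibitem{Biggio} C.~Biggio et al., {\it Global bounds on the type-III seesaw}, arXiv:1911.11790.

\bibitem{AG} M.~Ademollo and R.~Gatto, {\it Nonrenormalization theorem for the strangeness-violating vector currents}, Phys.\ Rev.\ Lett.\ {\bf 13} (1964) 264.

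\end{thebibliography}

\end{document}
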